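# A short proof of the higher-order affine Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullion-Gauthier proved affine Sobolev inequalities of every order $s>0$, except when $s\ge2$ is an integer and $p=1$. We prove his basic inequality directly, by averaging a finite difference over the set whose volume defines the affine energy. The only tools are the one-dimensional maximal theorem and, for $s=p=1$, truncation. We then reduce his inequality between two affine energies to an estimate in the coordinate directions, by choosing a basis of nearly maximal determinant. We prove that estimate from scratch, and this also removes the exception from both inequalities.

## 1. Introduction

Let $N\ge2$, $s>0$, $1\le p<\infty$ and $m=\lceil s\rceil$. Write $\Delta_hf=f(\cdot+h)-f$ and $\partial_h=h\cdot\nabla$. For $f\in L^1_{\rm loc}(\mathbb R^N)$ and $h\in\mathbb R^N$, set

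$$
[f;h]_{s,p}=
\begin{cases}
\|\partial_h^sf\|_p & \text{if $s$ is an integer},\\[4pt]
\Big(\displaystyle\int_0^\infty t^{-sp-1}\|\Delta_{th}^mf\|_p^p\,dt\Big)^{1/p} & \text{otherwise}.
\end{cases}
$$

Derivatives are distributional, and the value $\infty$ is allowed. We also put $[f;h]_{0,p}=\|f\|_p$.

For integer $s$, the space $\dot W^{s,p}$ consists of the $f\in W^{s,1}_{\rm loc}$ with $|f|_{s,p}:=\|D^sf\|_p<\infty$. For other $s$, it consists of the $f\in L^1_{\rm loc}$ with $|f|_{s,p}^p:=\int_{\mathbb S^{N-1}}[f;\xi]_{s,p}^p\,d\xi<\infty$. The *affine energy* of $f\in\dot W^{s,p}$ is

$$
\mathscr E_{s,p}(f)=|\mathbb S^{N-1}|^{\frac1p+\frac sN}\Big(\int_{\mathbb S^{N-1}}[f;\xi]_{s,p}^{-N/s}\,d\xi\Big)^{-s/N}.
$$

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $N$ and the exponents.

**Theorem A.** *Let $s>0$, $p\ge1$, $sp<N$ and $q=Np/(N-sp)$. Then*

$$
\|f\|_q\lesssim\mathscr E_{s,p}(f)\qquad\text{for all } f\in L^q\cap\dot W^{s,p}.
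$$

**Theorem B.** *Let $0<\sigma<s$ and $1\le p,q<\infty$ satisfy $s-N/p=\sigma-N/q$. Then*

$$
\mathscr E_{\sigma,q}(f)\lesssim\mathscr E_{s,p}(f)\qquad\text{for all } f\in\dot W^{\sigma,q}\cap\dot W^{s,p}.
$$

### Previous results

Theorem A, with the sharp constant, is due to Zhang [17] for $s=p=1$, to Lutwak, Yang and Zhang [11] for $s=1<p$, and to Haddad and Ludwig [5, 6] for $s<1$. Bullion-Gauthier [3, Theorems 1.1 and 1.2] proved Theorems A and B under the restriction

$$
p>1\quad\text{if $s\ge2$ is an integer.}\tag{R}
$$

His is the only earlier proof I know for $s>1$. The sequel [4] relies on it and keeps (R). The proof builds on work of Huang and Li [8] and has four ingredients:

1. a nondegeneracy and compactness argument, which produces a minimizer of $|f\circ T|_{s,p}$ over $T\in SL_N$;
2. the slicing theorem $|f|_{s,p}\approx\sum_i[f;e_i]_{s,p}$, quoted from the theory of function spaces;
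3. a deformation argument, which shows that all directional seminorms of the minimizer are comparable;
4. the classical Sobolev embeddings.

For integer $s\ge2$, the slicing theorem bounds mixed derivatives by pure ones. This is false in $L^1$ by Ornstein's theorem [13], which is the reason for (R).

### What is new

- **Section 3 proves Theorem A in the whole range of [3] using none of these four ingredients.** It needs no change of coordinates and is independent of the later sections.
- Section 4 replaces ingredients 1 and 3 in the proof of Theorem B by Cramer's rule. A reader who grants ingredients 2 and 4, as [3] does, can stop there.
- Section 5 replaces ingredients 2 and 4 by an elementary argument that treats all $p\ge1$ alike. So both theorems have self-contained proofs, and **both hold without (R)**.

As in [3], the constants are not sharp. No result of [3] is used.

### Borrowed ideas

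The volume formula in Section 2 is the polar projection body viewpoint of [17, 11, 5, 6]. Optimizing a radius pointwise is Hedberg's device [7]. Section 3 adapts the way Brezis used it, on Euclidean balls, for the classical fractional inequality (see [14, Chapter 15]). The truncation is Maz'ya's [12], and the choice of basis comes from Auerbach's lemma.

The Proposition in Section 4 is a form of a classical embedding: see [1], and Solonnikov [15] and Kolyada [10] for $p=1$. In its proof, the correction of the kernel is in the spirit of Bousquet and Van Schaftingen [2]. The use of a quantity monotone in the scale is inspired by Stolyarov [16], and the summation over scales follows Jawerth [9].

## 2. The energy is a volume

For $f\in\dot W^{s,p}$, let

$$
K=\{h\in\mathbb R^N:[f;h]_{s,p}\le1\}.
$$

We have $[f;\lambda h]_{s,p}=\lambda^s[f;h]_{s,p}$ for $\lambda>0$. Polar coordinates therefore give $|K|=\frac1N\int_{\mathbb S^{N-1}}[f;\xi]_{s,p}^{-N/s}d\xi$, that is,

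$$
\mathscr E_{s,p}(f)=c_{N,s,p}\,|K|^{-s/N}.\tag{1}
$$

Here $0<|K|\le\infty$, because $[f;\xi]_{s,p}<\infty$ for almost every $\xi$.

**Fix a bounded measurable set $S\subset K$ with $|S|>0$.** It suffices to bound the left sides in Theorems A and B by $C|S|^{-s/N}$, with $C$ independent of $S$. Indeed, we can then take $S=K\cap B(0,R)$ and let $R\to\infty$. This also covers the case $|K|=\infty$.

## 3. Direct proof of Theorem A under (R)

We may assume $f\ne0$. Suppose first that $s$ is not an integer or that $p>1$. Define

$$
F_h(x)=\sup_{r>0}\ r^{-s-1}\int_r^{2r}|\Delta^m_{th}f(x)|\,dt .
$$

We claim that

$$
\|F_h\|_p\lesssim[f;h]_{s,p}.\tag{2}
$$

If $s$ is not an integer, Jensen's inequality gives $F_h(x)^p\lesssim\int_0^\infty t^{-sp-1}|\Delta_{th}^mf(x)|^p\,dt$, and we integrate in $x$. If $s$ is an integer, then for almost every $(x,t)$,

$$
|\Delta^s_{th}f(x)|=\Big|\int_{[0,t]^s}\partial_h^sf\big(x+(t_1+\dots+t_s)h\big)\,dt_1\cdots dt_s\Big|
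\le t^{s-1}\int_0^{st}|\partial_h^sf(x+uh)|\,du .
$$

So (2) follows from the one-dimensional Hardy–Littlewood maximal theorem, applied on each line parallel to $h$.

Now expand the difference to get

$$
|f(x)|\le|\Delta_{th}^mf(x)|+\sum_{l=1}^m\binom ml|f(x+lth)|,
$$

and **average over $h\in S$ and $t\in[r,2r]$**. By Hölder's inequality, the average of $|f(x+lth)|$ over $h\in S$ is at most $((lt)^N|S|)^{-1/q}\|f\|_q$. Hence, for every $r>0$,

$$
|f(x)|\le r^sG(x)+r^{-N/q}A,\qquad G=\frac1{|S|}\int_SF_h\,dh,\qquad A=2^m|S|^{-1/q}\|f\|_q .
$$

Since $S\subset K$, Minkowski's inequality and (2) give $\|G\|_p\lesssim1$. Since $s+N/q=N/p$, optimizing in $r$ gives

$$
|f(x)|\le2\,G(x)^{p/q}A^{1-p/q}.
$$

Taking $L^q$ norms, we obtain $\|f\|_q\lesssim\big(|S|^{-1/q}\|f\|_q\big)^{1-p/q}$. As $0<\|f\|_q<\infty$, this says

$$
\|f\|_q\lesssim|S|^{1/q-1/p}=|S|^{-s/N}.
$$

**The case $s=p=1$.** We average in the same way after truncating. For $k\in\mathbb Z$, let $g_k=\min\{(|f|-2^k)_+,2^k\}$, so that $\sum_k|\partial_hg_k|\le|\partial_hf|$ almost everywhere. Define $t_k>0$ by $t_k^N|S|=2(2^{-k}\|f\|_q)^q$.

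By Chebyshev's inequality, $|\{g_k\ne0\}|\le\frac12t_k^N|S|$. So for each $x$ we have $g_k(x+t_kh)=0$ for at least half of the $h\in S$, in measure. Therefore

$$
2^k\big|\{|f|>2^{k+1}\}\big|\le\|g_k\|_1\le\frac2{|S|}\int_S\|\Delta_{t_kh}g_k\|_1\,dh\le\frac{2t_k}{|S|}\int_S\|\partial_hg_k\|_1\,dh .
$$

Multiply by $2^{k(q-1)}$ and sum over $k$. Since $q/N=q-1$ and $\|\partial_hf\|_1\le1$ on $S$, we get $\|f\|_q^q\lesssim|S|^{-1/N}\|f\|_q^{q-1}$. ∎

This completes the proof of [3, Theorem 1.1].

## 4. Proof of Theorems A and B for all exponents

We use the following estimate, which is proved in Section 5.

**Proposition.** *Let $0\le\sigma<s$ and $1\le p<q<\infty$ satisfy $s-N/p=\sigma-N/q$. Suppose that $f\in L^1_{\rm loc}$ and $[f;e_i]_{s,p}\le1$ for $i=1,\dots,N$. If $|v|=1$ and $[f;v]_{\sigma,q}<\infty$, then $[f;v]_{\sigma,q}\lesssim1$.*

*Proof of the theorems.* Put $\sigma=0$ in the case of Theorem A. The supremum of $|\det(v_1,\dots,v_N)|$ over $v_1,\dots,v_N\in S$ is finite and positive. Choose $v_1,\dots,v_N\in S$ for which $D=|\det(v_1,\dots,v_N)|$ is at least half of it.

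If $h=\sum_ic_iv_i\in S$, then replacing $v_i$ by $h$ multiplies the determinant by $c_i$, so $|c_i|\le2$. Thus

$$
|S|\le4^ND .
$$

Define $T$ by $Te_i=D^{-1/N}v_i$, and let $g=f\circ T$. Since $|\det T|=1$, we have $[g;h]=[f;Th]$ for all exponents. In particular,

$$
[g;e_i]_{s,p}=D^{-s/N}[f;v_i]_{s,p}\le4^s|S|^{-s/N},
$$

and $[g;v]_{\sigma,q}<\infty$ for almost every unit vector $v$. The Proposition, applied to a multiple of $g$, gives

$$
[g;v]_{\sigma,q}\lesssim|S|^{-s/N}\qquad\text{for almost every } v\in\mathbb S^{N-1}.
$$

For $\sigma=0$ the left side is $\|f\|_q$, which proves Theorem A.

For $\sigma>0$, the set $\{h:[f;h]_{\sigma,q}\le1\}$ therefore contains, up to a null set, the image under $T$ of a ball of radius $c|S|^{s/(N\sigma)}$. Its volume is at least $c'|S|^{s/\sigma}$. By (1), $\mathscr E_{\sigma,q}(f)\lesssim|S|^{-s/N}$, which proves Theorem B. ∎

**Remark.** Under (R), the estimate needed for $g$ is immediate from the slicing and embedding theorems quoted in [3]:

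$$
[g;v]_{\sigma,q}\lesssim|g|_{\sigma,q}\lesssim|g|_{s,p}\lesssim\sum_i[g;e_i]_{s,p},
$$

where $|g|_{0,q}=\|g\|_q$. The next section serves only to avoid those theorems and to remove (R).

## 5. Proof of the Proposition

Let $\gamma=s-N/p=\sigma-N/q$. In this section $t$ ranges over the numbers $2^j$, $j\in\mathbb Z$. For a kernel $\psi$ on $\mathbb R^d$, write $\psi_t=t^{-d}\psi(\cdot/t)$.

Put $\delta=1/(4mN)$, and fix a nonnegative $\eta\in C_c^\infty(\delta,2\delta)$ with integral $1$. Define

$$
P_{t,i}f=f-(-1)^m\int\eta(\tau)\,\Delta^m_{t\tau e_i}f\,d\tau,\qquad P_t=P_{t,1}\cdots P_{t,N}.
$$

When the difference is expanded, the untranslated term $f$ cancels. So $P_{t,i}$ is convolution in the $i$-th variable with $k_t$, where

$$
k(u)=\sum_{l=1}^m\frac{(-1)^{l+1}}l\binom ml\eta(-u/l),\qquad\int k=1 .
$$

Hence $P_tf=\varphi_t*f$ with $\varphi=k\otimes\dots\otimes k$. Both $k$ and $k_2$ are supported in $[-1/N,1/N]$, so $\varphi,\varphi_2\in C_c^\infty(B(0,1))$. Set

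$$
u_t=t^{-\gamma}(P_t-P_{2t})f .
$$

**Lemma.** *There is $r\in[p,q)$, depending only on the exponents, such that*

$$
\sum_tt^{-N}\|u_t\|_r^r\lesssim1 .
$$

*Proof when $s$ is not an integer.* Take $r=p$. From $f-P_tf=\sum_iP_{t,1}\cdots P_{t,i-1}(f-P_{t,i}f)$ and the inequalities of Minkowski and Jensen, we get

$$
t^{-sp}\|f-P_tf\|_p^p\lesssim\sum_i\int_{\delta t}^{2\delta t}\lambda^{-sp-1}\|\Delta^m_{\lambda e_i}f\|_p^p\,d\lambda .
$$

The right sides sum over $t$ to at most $N$. The claim follows because $N+\gamma p=sp$ and $(P_t-P_{2t})f=(f-P_{2t}f)-(f-P_tf)$.

*Proof when $s$ is an integer.* Take $r=(p+q)/2$, and write $r=p(1+\varepsilon)$.

**Step 1: a kernel that vanishes at a prescribed point.** For a vector field $\psi=(\psi^1,\dots,\psi^N)$, write $L\psi=\sum_i\partial_i^s\psi^i$.

The operators $P_{t,i}$ fix polynomials of degree less than $s$. So the moments of $k-k_2$ of order less than $s$ vanish, and $k-k_2$ is the $s$-th derivative of a smooth function supported in $[-1/N,1/N]$. Replacing the factors $k$ of $\varphi$ by $k_2$ one at a time, we obtain

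$$
\varphi-\varphi_2=L\psi\qquad\text{for some }\psi\in C_c^\infty(B(0,1);\mathbb R^N).
$$

Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For each $i$ pick $j\ne i$, which is possible since $N\ge2$, and put

$$
\theta_i=(\partial_j^s\Phi)\,e_i-(\partial_i^s\Phi)\,e_j,\qquad\Phi(y)=\chi(y)\,y_j^s/s! .
$$

Then $L\theta_i=0$, and $\theta_i=e_i$ on $B(0,1)$. Given $c\in\mathbb R^N$, let

$$
\Psi=\psi-\sum_i\psi^i(c)\,\theta_i .
$$

We have $L\Psi=\varphi-\varphi_2$ and $\Psi(c)=0$; if $|c|\ge1$, the latter holds because $\psi(c)=0$. Moreover, $\Psi$ is supported in $B(0,2)$, and it is bounded and Lipschitz uniformly in $c$. Thus $|\Psi(y)|\lesssim\min\{1,|y-c|\}$.

Integration by parts gives

$$
u_t(x)=t^{N/p-N}\sum_i\int\Psi^i\Big(\frac{x-y}t\Big)\,\partial_i^sf(y)\,dy .
$$

Let $d\mu=\sum_i|\partial_i^sf|^p\,dy$, a measure of mass at most $N$. Choosing $c=(x-z)/t$ and applying Hölder's inequality, we find

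$$
|u_t(x)|^p\lesssim\int_{B(x,2t)}\min\Big\{1,\frac{|y-z|}t\Big\}\,d\mu(y)\qquad\text{for all }x,z\in\mathbb R^N.\tag{3}
$$

**Step 2: a telescoping sum.** We may assume $\mu\ne0$. For $\tau>0$, put

$$
M(y,\tau)=\int e^{-|y-z|/\tau}\,d\mu(z),\qquad\text{so that}\qquad
\tau\partial_\tau M(y,\tau)=\int\frac{|y-z|}\tau\,e^{-|y-z|/\tau}\,d\mu(z).
$$

Then $0<M\le N$, and $M$ is nondecreasing in $\tau$.

Let $\tau\in[t,2t]$ and $B=B(x,2t)$. For $y\in B$, the weights $e^{-|x-z|/\tau}$ and $e^{-|y-z|/\tau}$ differ by a factor of at most $e^2$. The same is then true of $M(x,\tau)$ and $M(y,\tau)$.

We use (3) twice: first directly, and then after integrating it against $e^{-|x-z|/\tau}d\mu(z)$. This gives

$$
|u_t(x)|^p\lesssim\mu(B)\lesssim M(x,\tau),\qquad
|u_t(x)|^pM(x,\tau)\lesssim\int_B\tau\partial_\tau M(y,\tau)\,d\mu(y).
$$

Consequently,

$$
|u_t(x)|^r\lesssim M(x,\tau)^{\varepsilon-1}\cdot|u_t(x)|^pM(x,\tau)
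\lesssim\int_B\tau\partial_\tau\big(M(y,\tau)^\varepsilon\big)\,d\mu(y).
$$

Integrate over $\tau\in[t,2t]$ with respect to $d\tau/\tau$, and then over $x$. By Tonelli's theorem,

$$
t^{-N}\|u_t\|_r^r\lesssim\int\big(M(y,2t)^\varepsilon-M(y,t)^\varepsilon\big)\,d\mu(y).
$$

The sum over $t$ of the right sides telescopes and is at most $N^{1+\varepsilon}$. ∎

*Proof of the Proposition.* Let $a_t(x)$ be the average of $|u_t|$ over $B(x,t)$, and put

$$
b_t=t^{-N/q}a_t,\qquad H=\sum_tt^{-N}a_t^r .
$$

By the Lemma and Jensen's inequality, $a_t\lesssim1$ and $\int H\lesssim1$. Hence $b_t\lesssim t^{-N/q}\min\{1,(t^NH)^{1/r}\}$. Split the sum over $t$ where $t^NH(x)=1$. Since $r<q$, both parts are convergent geometric series, and $\sum_tb_t\lesssim H^{1/q}$. Therefore

$$
\sum_t\|b_t\|_q^q\le\Big\|\sum_tb_t\Big\|_q^q\lesssim1.\tag{4}
$$

Next let $n=\lceil\sigma\rceil$ and

$$
f_t=(P_t^2-P_{2t}^2)f=t^\gamma(\varphi+\varphi_2)_t*u_t .
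$$

Differentiating the kernel gives

$$
|\partial_v^jf_t|\lesssim t^{\gamma-j}a_t=t^{\sigma-j}b_t\qquad(0\le j\le n).\tag{5}
$$

If $w\in L^q$, then $P_t^2w\to w$ in $L^q$ as $t\to0$, and $\|P_t^2w\|_\infty\lesssim t^{-N/q}\|w\|_q\to0$ as $t\to\infty$. Thus

$$
|w|\le\sum_t|(P_t^2-P_{2t}^2)w|\qquad\text{almost everywhere.}\tag{6}
$$

*If $\sigma\ge0$ is an integer,* apply (6) to $w=\partial_v^\sigma f$, which is in $L^q$ by hypothesis. By (5), $|w|\le\sum_t|\partial_v^\sigma f_t|\lesssim\sum_tb_t$. So (4) gives $\|w\|_q\lesssim1$.

*If $\sigma$ is not an integer,* then $w=\Delta^n_{\lambda v}f$ is in $L^q$ for almost every $\lambda>0$. By (6) and (5),

$$
\lambda^{-\sigma}\|\Delta_{\lambda v}^nf\|_q
\le\lambda^{-\sigma}\sum_t\min\big\{2^n\|f_t\|_q,\ \lambda^n\|\partial_v^nf_t\|_q\big\}
\lesssim\sum_t\omega(\lambda/t)\,\|b_t\|_q,
$$

where $\omega(u)=\min\{u^{-\sigma},u^{n-\sigma}\}$. Since $0<\sigma<n$, we have $\sum_t\omega(\lambda/t)\lesssim1$ and $\int_0^\infty\omega(u)\,du/u<\infty$. Hölder's inequality and (4) now give

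$$
[f;v]_{\sigma,q}^q\lesssim\int_0^\infty\sum_t\omega(\lambda/t)\,\|b_t\|_q^q\,\frac{d\lambda}\lambda\lesssim\sum_t\|b_t\|_q^q\lesssim1 .
$$

This proves the Proposition, and with it Theorems A and B. ∎
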